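\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Once}{\mathbf{O}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\W}{\mathbin{\mathbf{W}}}
\newcommand{\Si}{\mathbin{\mathbf{S}}}
\newcommand{\WS}{\mathbin{\tilde{\mathbf{S}}}}
\newcommand{\sU}{\mathbin{\hat{\mathbf{U}}}}
\newcommand{\sS}{\mathbin{\hat{\mathbf{S}}}}
\newcommand{\wU}{\mathbin{\hat{\mathbf{U}}_{\mathcal W}}}
\newcommand{\wS}{\mathbin{\hat{\mathbf{S}}_{\mathcal W}}}
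\newcommand{\rw}[1]{\langle #1\rangle}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\gd}{\mathit{gd}}
\newcommand{\op}{\mathit{op}}
\newcommand{\bin}{\mathit{bin}}
\newcommand{\LTL}{\mathit{LTL}}
\newcommand{\pLTL}{\mathit{pLTL}}
\newcommand{\Fr}{\mathcal{F}}

\title{An Exponential Lower Bound on the Translation\\ from Counter-Free Automata to LTL with Past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that counter-free deterministic automata cannot be translated to linear temporal logic without an exponential increase in length. There is such an automaton, with $n+2$ states and two letters, for which every equivalent formula has length at least $2^n$. This holds over finite and infinite words, and even if past operators and arbitrary Boolean connectives are allowed. No superpolynomial bound was known. For automata whose language is definable in the logic, the bound rises to $2^{\Omega(n^2)}$ under nondeterminism and to $2^{2^{\Omega(n)}}$ under alternation. The proof combines two observations. The first is that the surroundings of an infix can be recorded in a formula by making some of its operators weak, so that infixes which call for the same rewrite can be exchanged unnoticed. The second is that every formula has an equivalent form in which the left arguments of ``Until'' and ``Since'' are nested only logarithmically deep. Each level of this nesting lets a formula follow a counter only one step further.
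\end{abstract}

\section{Introduction}
The first-order definable languages of words have been a meeting point of algebra, automata theory and logic since the 1960s. By theorems of Sch\"utzenberger~\cite{schutzenberger} and of McNaughton and Papert~\cite{mcnaughton}, they are the languages of counter-free automata. By Kamp's theorem~\cite{kamp}, they are also the languages of linear temporal logic. Both characterizations extend to infinite words, and they hold for the logic with past operators ($\pLTL$) as well as for the logic without them ($\LTL$); see the survey~\cite{diekert_gastin}.

After Pnueli~\cite{pnueli} brought temporal logic to program verification, most attention went to translating formulae into automata. The cost of this is well understood, and direct translations now exist also for $\pLTL$~\cite{alp,lidell_piterman}. The opposite direction matters whenever a property is computed as an automaton, for instance by learning or by hiding variables, and must then be presented as a formula. Its cost is much less clear. Wilke~\cite{wilke} gave a doubly exponential translation over finite words, and Maler and Pnueli~\cite{maler_pnueli} obtained formulae with past operators from cascade decompositions.

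The usual way of showing that a property has no short formula is to show that it has no small automaton, as in~\cite{evw,markey}. This is of no help when the property is given by a small automaton to begin with. Lower bounds on the nesting depth of temporal operators~\cite{etessami_wilke,therien_wilke} do apply, but they bound the length only by the depth itself.

In 2022, Boker et al.~\cite{bls} gave the first elementary translation from counter-free deterministic $\omega$-automata to $\LTL$, with formulae of triply exponential length. They also determined the cost over a one-letter alphabet. It is linear for deterministic, quadratic for nondeterministic, and exponential for alternating automata. For larger alphabets they left the gap open. In particular, it has not been known whether every counter-free deterministic automaton has an equivalent formula of polynomial length.

In this paper, we answer this question negatively. Over two letters, each of the three bounds just mentioned moves into the exponent:
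\begin{center}
\begin{tabular}{lcc}
Automaton with $n$ states & One letter~\cite{bls} & Two letters (this paper)\\ \hline
deterministic & $\Theta(n)$ & $2^{\Omega(n)}$\\
nondeterministic & $\Theta(n^2)$ & $2^{\Omega(n^2)}$\\
alternating & $\Theta(2^n)$ & $2^{2^{\Omega(n)}}$
\end{tabular}
\end{center}
The hard property is a familiar one. Let the letter $a$ add an item to a buffer and the letter $b$ remove one, and consider the specification \textit{``A buffer of capacity $n$ never overflows or underflows''}. An automaton only has to store the number of items. A formula can recognize the points from which the buffer grows by $k$ items, or shrinks by $k$ items, through the recursion
\begin{equation}\label{eq_recursion}
\begin{aligned}
A_1 &:= a & \qquad A_{k+1} &:= A_k \land \X(\neg B_k \U A_k)\\
B_1 &:= b & B_{k+1} &:= B_k \land \X(\neg A_k \U B_k).
\end{aligned}
\end{equation}
Every step of this recursion triples the length. We show that every formula for the specification, however it is constructed, has length at least $2^n$.

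One of our lemmata adapts an idea of Azzopardi, Lidell, and Piterman~\cite{alp}. They remove a prefix from a word and compensate by switching past operators between their strong and weak versions. Thus a set of operators records everything that the formula knows about the prefix. They use these sets to build automata. We use similar sets, on both sides of an infix, to state the invariant of a pumping argument: we construct infixes that change the content of the buffer but leave the set unchanged.

The main contributions of this paper are this method and the three lower bounds above. Section~\ref{section_preliminaries} fixes notation. Section~\ref{section_context} adapts the rewriting of~\cite{alp} to infixes. Section~\ref{section_guards} introduces the guard depth of a formula and shows that it can be made logarithmic in the length. Section~\ref{section_stability} leads up to the Collapse Theorem, which limits what formulae of small guard depth can observe. Section~\ref{section_automata} derives the bounds for automata, together with a doubly exponential bound for interpolants. Section~\ref{section_discussion} discusses related work and what remains open. All proofs are given in the appendices.

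\section{Preliminaries}\label{section_preliminaries}
\subsection{Words and Automata}
Words are finite or infinite sequences over the alphabet $\{a,b\}$, with positions numbered from $0$. The empty word is $\epsilon$. The \textit{height} $\hgt(x)$ of a finite word $x$ is its number of $a$'s minus its number of $b$'s. For $n \geq 1$, the \textit{bounded Dyck language} $D_n$ consists of the finite words of height $0$ whose prefixes all have height in $[0..n]$. It is closed under concatenation and contained in $D_{n+1}$. We write $D_n^\infty$ for the set of infinite words whose finite prefixes all have height in $[0..n]$.

We abbreviate deterministic, nondeterministic, and alternating automata on finite words by DFA, NFA, and AFA, and deterministic B\"uchi automata by DBA. An AFA assigns to every state $q$ and letter $\sigma$ a positive Boolean formula $\delta(q,\sigma)$ over the states. The state $q$ accepts $\epsilon$ iff it is final, and it accepts $\sigma y$ iff the set of states accepting $y$ satisfies $\delta(q,\sigma)$.

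A deterministic automaton is \textit{counter-free} if, whenever a power $y^k$ with $k\geq 1$ leads from a state back to that state, so does $y$. A language $L$ of finite words is \textit{aperiodic} if there is a $k$ such that $xy^kz \in L \Leftrightarrow xy^{k+1}z \in L$ for all finite words $x,y,z$. We use one classical result: every aperiodic regular language of finite words is definable in $\LTL$~\cite{schutzenberger,mcnaughton,kamp,diekert_gastin}.

\subsection{Linear Temporal Logic with Past}
Except in Corollary~\ref{corollary_interpolants}, there is a single atomic proposition $p$. It holds at the letter $a$ and fails at the letter $b$, and we write $a$ for $p$ and $b$ for $\neg p$. The \textit{formulae} of $\pLTL$ are given by
\[
\varphi ::= p \mid f(\varphi,\dots,\varphi) \mid \X\varphi \mid \Y\varphi \mid \F\varphi \mid \Once\varphi \mid \varphi\U\varphi \mid \varphi\Si\varphi \mid \varphi\W\varphi \mid \varphi\WS\varphi,
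\]
where $f$ ranges over all Boolean functions of all arities, including the constants $\top$ and $\bot$. Formulae without $\Y,\Once,\Si,\WS$ belong to $\LTL$.

We give the semantics in terms of \textit{strict} until and since. For a position $i$ of a word $w$,
\begin{align*}
(w,i)\models \alpha\sU\psi &\text{ iff $\psi$ holds at some position $j>i$ and $\alpha$ holds at all positions in $(i,j)$},\\
(w,i)\models \alpha\sS\psi &\text{ iff $\psi$ holds at some position $j<i$ and $\alpha$ holds at all positions in $(j,i)$}.
\end{align*}
The future operators then have their usual meaning:
\begin{equation}\label{eq_semantics}
\begin{aligned}
\X\psi &\equiv \bot\sU\psi &\qquad \alpha\U\psi &\equiv \psi\lor(\alpha\land(\alpha\sU\psi))\\
\F\psi &\equiv \psi\lor(\top\sU\psi) & \alpha\W\psi &\equiv (\alpha\U\psi)\lor\neg\F\neg\alpha.
\end{aligned}
\end{equation}
The operators $\Y,\Once,\Si,\WS$ are their mirror images, with $\sS$ in place of $\sU$. Here $\equiv$ denotes \textit{equivalence}, that is, agreement at all positions of all words. A word satisfies a formula if the formula holds at position $0$. A formula \textit{defines} a language of finite (infinite) words if the two agree on all non-empty finite (all infinite) words.

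The \textit{length} $|\varphi|$ is the number of nodes in the syntax tree of $\varphi$. We write $\op(\varphi)$ for the number of nodes that carry a temporal operator, and $\bin(\varphi)$ for the number that carry a binary temporal operator. The other common operators, such as $\G$, ``Release'' and weak ``Yesterday'', are obtained from ours by adding negations, which affects neither count.

A \textit{strict formula} is built from $p$ using Boolean connectives, $\sU$ and $\sS$. It is an \textit{until formula} or a \textit{since formula} if its root is $\sU$ or $\sS$, respectively, and in both cases it is called \textit{temporal}. A finite set of strict formulae is \textit{closed} if it contains all subformulae of its members.

\section{Encoding the Context}\label{section_context}
We wish to evaluate a formula inside an infix without looking at the rest of the word. A since formula may find its witness to the left of the infix, and an until formula may find it to the right. In either case one bit suffices to say whether the search would succeed outside. Following Azzopardi et al.~\cite{alp}, who treat prefixes and past operators, we store this bit in the operator itself.

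\begin{definition}[Rewriting under sets]
The weak formula $\alpha\wU\psi$ holds at a position if $\alpha\sU\psi$ holds there or $\alpha$ holds at all later positions. The weak formula $\alpha\wS\psi$ is its mirror image. For a set $C$ of temporal strict formulae, the rewrite $\placeholderfree{}\chi\rw{C}$ of a strict formula $\chi$ leaves $p$ unchanged, commutes with Boolean connectives, and satisfies
\[
(\alpha\sU\psi)\rw{C} := \begin{cases}\alpha\rw{C}\wU\psi\rw{C} & (\alpha\sU\psi\in C)\\ \alpha\rw{C}\sU\psi\rw{C} & (\text{otherwise}),\end{cases}
\]
and likewise for $\sS$.
\end{definition}

\begin{lemma}\label{lemma_context}
Let $\Psi$ be closed and let $w=xyz$, where $x$ is finite, $y$ is non-empty, and $z=\epsilon$ if $y$ is infinite. Let $C$ consist of the since formulae of $\Psi$ that hold in $w$ at the first position of $y$ and, if $y$ is finite, the until formulae of $\Psi$ that hold in $w$ at the last position of $y$. Then for all $\chi\in\Psi$ and all positions $i$ of $y$,
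\[
(w,|x|+i)\models\chi \quad\text{iff}\quad (y,i)\models\chi\rw{C}.
\]
\end{lemma}

\begin{example}
Let $\chi=b\sS a$, $x=ab$, $y=ba$, and $z=\epsilon$. In $w=abba$ the formula $\chi$ holds at both positions of $y$, although it holds nowhere in the word $y$ taken alone. We get $C=\{\chi\}$, and $\chi\rw{C}=b\wS a$ does hold at both positions of $y$.
\end{example}

The set $C$ is assembled from information at the two ends of the infix. It is convenient to attach this information to the borders between letters.

\begin{definition}[Cut sets]
Let $\Psi$ be closed and let $w=xy$ with $x$ finite and $x,y$ non-empty. The \textit{cut set} of this factorization consists of the until formulae of $\Psi$ that hold in $w$ at the last position of $x$, and the since formulae of $\Psi$ that hold in $w$ at the first position of $y$.
\end{definition}

An infix that lies between two cuts with the same cut set $C$ is therefore evaluated by $\rw{C}$. Whether a formula belongs to a cut set is decided at a single position. Call a position a \textit{stop} of $\alpha\sU\psi$, or of $\alpha\sS\psi$, if $\psi\lor\neg\alpha$ holds there.

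\begin{lemma}\label{lemma_stops}
A formula $\alpha\sU\psi\in\Psi$ belongs to the cut set of $xy$ iff it has a stop in $y$ and the first such stop satisfies $\psi$. A formula $\alpha\sS\psi\in\Psi$ belongs to it iff it has a stop in $x$ and the last such stop satisfies $\psi$.
\end{lemma}

\section{The Guard Depth of a Formula}\label{section_guards}
We call $\alpha$ the \textit{guard} of $\alpha\sU\psi$ and of $\alpha\sS\psi$. The following measure counts nesting inside guards and ignores all other nesting.

\begin{definition}[Guard depth]
The guard depth of a strict formula is defined by $\gd(p):=0$, by $\gd(f(\chi_1,\dots,\chi_r)):=\max\{0,\gd(\chi_1),\dots,\gd(\chi_r)\}$, and by
\[
\gd(\alpha\sU\psi):=\gd(\alpha\sS\psi):=\max\{\gd(\alpha)+1,\ \gd(\psi)\}.
\]
\end{definition}

A subformula never has greater guard depth than the formula, and guard depth $0$ means that there are no temporal operators. The definition treats the two arguments differently, but we are free to choose which of them becomes the guard. Indeed,
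\begin{equation}\label{eq_swap}
\alpha\sU\psi\ \equiv\ (\top\sU\psi)\land\neg\bigl(\neg\psi\sU(\neg\alpha\land\neg\psi)\bigr),
\end{equation}
and likewise for $\sS$. This identity duplicates $\psi$, but duplication does not affect guard depth.

\begin{example}
Let $\alpha_0,\dots,\alpha_r$ contain no temporal operators. The formula $(\cdots((\alpha_0\sU\alpha_1)\sU\alpha_2)\cdots)\sU\alpha_r$ has guard depth $r$. Applying~\eqref{eq_swap} to each operator gives an equivalent formula whose guards are $\top$ and the $\neg\alpha_j$, and whose guard depth is therefore $1$.
\end{example}

If we always choose the simpler argument as the guard, then the depth grows only where two equally complex arguments meet. At such a node the length doubles.

\begin{lemma}\label{lemma_balance}
Every formula $\varphi$ is equivalent to a strict formula $\varphi'$ such that
\[
2^{\gd(\varphi')}\leq\op(\varphi)+1\qquad\text{and}\qquad 2^{\gd(\varphi')}\leq 2(\bin(\varphi)+1).
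\]
\end{lemma}

\section{Stability and the Collapse Theorem}\label{section_stability}
Given a formula, we look for three blocks, of heights $0$, $1$ and $-1$, that can be concatenated in any order without changing the cut set. We treat one operator at a time, guided by two ideas:
\begin{itemize}
\item[i)] If the operator has a stop in the block of height $0$, we pad the other blocks with this block. The operator then meets the same stop from every cut. If it has no stop there, and its guard is known to hold in the other blocks as well, then it only asks whether something happens eventually. We settle this question in the margin of the word.
\item[ii)] The knowledge about guards that i) requires can be arranged for all formulae treated so far at once, by making the block of height $0$ contain the other two. This is the only step that costs buffer capacity, and it is needed only once per level of guard depth.
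\end{itemize}
Throughout this section we fix a word $s$, the \textit{tail}, which may be empty, finite or infinite.

\begin{definition}[Frames]
A \textit{frame} is a tuple $\Fr=(u,z_0,z_+,z_-,v)$ of non-empty words, of which only $v$ may be infinite. The words $z_0,z_+,z_-$ are its \textit{blocks}. A \textit{word of $\Fr$} is a factorized word $u\,x_1\cdots x_m\,v$ in which $m\geq 0$ and every $x_j$ is a block. Its \textit{cuts} are the $m+1$ borders between these factors. The frame has \textit{level} $h\geq1$ if
\[
z_0\in D_h,\qquad \hgt(z_+)=1,\qquad z_+z_-\in D_{h+1},\qquad u\in D_{h+1},\qquad v\in D_{h+1}\,s.
\]
\end{definition}

\begin{definition}[Stable frames]
A frame is \textit{stable} for a closed set $\Psi$ if all cuts of all its words have the same cut set.
\end{definition}

In a stable frame, each of the five components is always evaluated by the same rewrite.

\begin{lemma}\label{lemma_uniform}
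Let $\Fr$ be stable for $\Psi$, let $\chi\in\Psi$, and let $y$ be one of the five components of $\Fr$. Then the truth value of $\chi$ at the $i$-th position of $y$ is the same in every occurrence of $y$ as that component in a word of $\Fr$.
\end{lemma}

We may thus speak of the truth values of $\chi\in\Psi$ in a component. We say that $\Fr$ \textit{covers} $\chi$ if $\chi$ fails somewhere in $z_0$ or holds throughout both $z_+$ and $z_-$. The next two lemmata make i) and ii) precise.

\begin{lemma}\label{lemma_step}
Let $\Fr$ be a frame of level $h$ that is stable for $\Psi$. Let $\theta$ be a temporal strict formula whose arguments belong to $\Psi$ and whose guard is covered by $\Fr$. Then there is a frame of level $h$ that is stable for $\Psi\cup\{\theta\}$ and covers every member of $\Psi$ that $\Fr$ covers.
\end{lemma}

\begin{lemma}\label{lemma_raise}
If some frame of level $h$ is stable for $\Psi$, then some frame of level $h+1$ is stable for $\Psi$ and covers all of its members.
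\end{lemma}

\begin{example}
Consider $\top\sU(a\land(\bot\sU a))$, which looks for two consecutive $a$'s, and start with the blocks $z_0=ab$, $z_+=a$, $z_-=b$. The formula $\bot\sU a$ has a stop in $z_0$. So we pass to $z_+=aba$ and $z_-=abb$ and put $ab$ in front of $v$. Now every cut is followed by $a$. The outer formula has no stop in $z_0$, but it has one at the end of $z_+$. We put $z_+z_-=abaabb$ in front of $v$, after which it holds at every cut.
\end{example}

\begin{theorem}[The Collapse Theorem]\label{theorem_collapse}
Let $\varphi$ be a strict formula with $\gd(\varphi)\leq k$, where $k\geq1$. Then there are words $u,v'\in D_{k+1}$ with $u\neq\epsilon$, and a finite word $z$ of height $1$, such that $\varphi$ has the same truth value on all the words
\[
u\,z^m\,v'\,s\qquad(m\geq0).
\]
\end{theorem}

Together with Lemma~\ref{lemma_balance} this gives the criterion behind all our bounds. It applies to every formula that accepts the runs of a buffer of capacity $n$ and rejects overflows beyond some threshold, however large that threshold is.

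\begin{corollary}\label{corollary_criterion}
Let $n\geq2$ and $M\geq 0$. Suppose that $xs$ satisfies $\varphi$ for every non-empty $x\in D_n$, and that $xs$ violates $\varphi$ for every finite $x$ that has a prefix of height $M$. If $\varphi$ is a strict formula, then $\gd(\varphi)\geq n$. If $\varphi$ is a formula of $\pLTL$, then
\[
\op(\varphi)\geq2^n-1,\qquad\bin(\varphi)\geq2^{n-1}-1,\qquad|\varphi|\geq2^n.
\]
\end{corollary}

\section{From Automata to \texorpdfstring{$\pLTL$}{pLTL}}\label{section_automata}
It remains to see how large a buffer each kind of automaton can monitor with a given number of states, subject to its language being definable at all.

\subsection{Deterministic Automata}
The automaton for $D_n$ has the states $0,\dots,n$ and a rejecting sink. It starts in $0$, counts up on $a$ and down on $b$, and enters the sink when the count leaves $[0..n]$.

\begin{theorem}\label{theorem_deterministic}
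For every $n\geq2$, the language $D_n$ is recognized by a counter-free DFA, and $D_n^\infty$ by a counter-free DBA, each with $n+2$ states. Every $\pLTL$ formula that defines either language has length at least $2^n$ and contains at least $2^{n-1}-1$ occurrences of binary temporal operators.
\end{theorem}

For these languages the bound is tight up to the base of the exponent, and the bound on guard depth is exact. In particular, the hierarchy given by guard depth is strict.

\begin{proposition}\label{proposition_upper}
Both $D_n$ and $D_n^\infty$ are defined by $\LTL$ formulae of length $O(3^n)$ with $O(n)$ distinct subformulae, and by strict formulae of guard depth $n$.
\end{proposition}

\subsection{Nondeterministic Automata}
Two cycles of coprime lengths can monitor a buffer whose capacity is about the product of the lengths. For $m\geq2$, let $\mathcal{N}_m$ be the NFA whose set of states is the disjoint union of $\mathbb{Z}_m$ and $\mathbb{Z}_{m+1}$. Within each part, $a$ adds one and $b$ subtracts one. In addition, the state $0\in\mathbb{Z}_m$ has all the outgoing transitions of $0\in\mathbb{Z}_{m+1}$. The initial state is $1\in\mathbb{Z}_m$ and the only final state is $1\in\mathbb{Z}_{m+1}$. Although this automaton counts modulo $m$ and $m+1$, its language is aperiodic, because it accepts every word that visits enough different heights.

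\begin{theorem}\label{theorem_nondeterministic}
For every $m\geq2$, the language of the NFA $\mathcal{N}_m$, which has $2m+1$ states, is definable in $\LTL$. Every $\pLTL$ formula that defines it has length at least $2^{m^2+m-2}$.
\end{theorem}

\subsection{Alternating Automata and Interpolants}
An alternating automaton can keep the content of the buffer in binary, as in the construction of Leiss~\cite{leiss}.

\begin{theorem}\label{theorem_alternating}
For every $m\geq2$ there is an AFA with $2m+2$ states, and transition formulae of total size $O(m^2)$, whose language is definable in $\LTL$ but by no $\pLTL$ formula of length less than $2^{2^m-1}$.
\end{theorem}

Auxiliary propositions can play the same role. An \textit{interpolant} for formulae $\varphi$ and $\psi$ is a formula $\chi$ over their common propositions such that $\varphi\Rightarrow\chi$ and $\chi\Rightarrow\psi$ are satisfied by all infinite words. Interpolants need not exist in $\LTL$; see~\cite{kurucz} for the problem of deciding when they do. When they exist, they can be very long.

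\begin{corollary}\label{corollary_interpolants}
For every $m\geq2$ there are $\LTL$ formulae $\varphi_m$ and $\psi_m$ of length $O(m^2)$ that have an interpolant in $\LTL$, but no interpolant in $\pLTL$ of length less than $2^{2^m-1}$.
\end{corollary}

\section{Discussion}\label{section_discussion}
We have shown that translating counter-free deterministic automata to temporal logic requires formulae of exponential length, and that nondeterminism and alternation raise the cost further. The argument is a pumping construction, whose invariant we state with a variant of the rewrite sets of Azzopardi et al.~\cite{alp}. The price of keeping this invariant is governed by the guard depth of the formula, which is logarithmic in its length.

Several ingredients have precedents. Bounded Dyck languages are the classical witnesses for the strictness of the dot-depth hierarchy~\cite{brzozowski_knast,thomas}, and our nested blocks resemble the words used there. The hierarchies of Etessami and Wilke~\cite{etessami_wilke} and of Th\'erien and Wilke~\cite{therien_wilke} count nesting in both arguments of an operator, and so have no counterpart to Lemma~\ref{lemma_balance}. Formulae with propositional guards are known as flat~\cite{dams}. That such guards do not suffice for $D_2$ is essentially a result of Krebs et al.~\cite{krebs}, and Place and Zeitoun~\cite{place_zeitoun} study related hierarchies obtained by iterating guarded unary modalities. The recursion in Lemma~\ref{lemma_balance} is a variant of the Horton--Strahler number~\cite{strahler}. Bounding size through a structural parameter that is logarithmic in it follows the use of star height for regular expressions by Gruber and Holzer~\cite{gruber_holzer}. Coprime lengths and binary counters are also behind the one-letter bounds of Boker et al.~\cite{bls}.

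Our results have two limitations. First, they concern the length of a formula, and not its number of distinct subformulae, a measure also considered in~\cite{bls,borelli}. By Proposition~\ref{proposition_upper}, the bounded Dyck languages are easy for that measure. Second, we prove an upper bound only for these languages, so we do not determine the exact cost of the translation in general. It would also be interesting to know whether guard depth is computable from an automaton, and whether a comparable lower bound holds for star-free expressions.

\appendix

\section{Details on the Formulae for Bounded Dyck Languages}
This appendix proves Proposition~\ref{proposition_upper}. Fix a word $w$ and let $h(i)$ be the height of its prefix of length $i$, so that the letter at position $i$ takes $h(i)$ to $h(i+1)$. For $k\geq1$, call position $i$ a \textit{$k$-rise} if there is a $j>i$ with $h(j)=h(i)+k$ and $h(l)>h(i)$ for all $l\in(i,j]$. We call $j$ a \textit{witness}. A \textit{$k$-fall} is defined in the same way with $-h$ in place of $h$. We will use the following fact, and its counterpart for falls:
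\begin{equation}\label{eq_rise}
\text{if $i<j$ and $h(j)\geq h(i)+k$, then there is a $k$-rise in $[i,j)$.}
\end{equation}
To see this, take the first $r>i$ with $h(r)=h(i)+k$. The last $l\in[i,r)$ with $h(l)=h(i)$ is then a $k$-rise.

\begin{lemma}\label{lemma_rises}
The formula $A_k$ of~\eqref{eq_recursion} holds exactly at the $k$-rises, and $B_k$ exactly at the $k$-falls.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. By symmetry it suffices to treat $A_{k+1}\equiv A_k\land(\neg B_k\sU A_k)$.

Let $i$ be a $(k+1)$-rise with least witness $j$. Then $i$ is also a $k$-rise, and $h(i)<h(l)\leq h(i)+k$ for all $l\in(i,j)$. The last $m\in(i,j)$ with $h(m)=h(i)+1$ is a $k$-rise with witness $j$. Suppose that some $l\in(i,m)$ is a $k$-fall with witness $j'$. Since $h(j')=h(l)-k\leq h(i)$, we have $j'>j$. But then $j\in(l,j']$ and $h(j)>h(l)$, a contradiction. Hence $A_{k+1}$ holds at $i$.

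Conversely, let $i<m$ be $k$-rises with no $k$-fall in $(i,m)$, and suppose that $i$ is not a $(k+1)$-rise. Let $r$ be the first index after $i$ with $h(r)=h(i)$, or $\infty$ if there is none. Then $h(i)<h(l)\leq h(i)+k$ for all indices $l\in(i,r)$. If $m<r$, the witness of $m$ would lie in $(i,r)$ and have height greater than $h(i)+k$. Hence $r\leq m$. The witness $j$ of $i$ lies in $(i,r)$, and $h(r)=h(j)-k$. By~\eqref{eq_rise} there is a $k$-fall in $[j,r)\subseteq(i,m)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition_upper}]
With $\G\psi$ standing for $\neg\F\neg\psi$, define
\[
\Phi_n:=\neg\F(A_{n+1}\lor B_{n+1})\land\bigwedge_{k=1}^{n}\neg(\neg A_k\U B_k),\qquad
\Phi'_n:=\Phi_n\land\bigwedge_{k=1}^n\G(A_k\Rightarrow\F B_k).
\]
We first show that $w\models\Phi_n$ iff $h$ stays in $[0..n]$, so that $\Phi_n$ defines $D_n^\infty$.

Suppose that $h$ stays in $[0..n]$. Then there is no $(n+1)$-rise or $(n+1)$-fall. Every $k$-fall $l$ has $h(l)\geq k$, so by~\eqref{eq_rise} it is preceded by a $k$-rise. Hence $w\models\Phi_n$.

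Suppose instead that $h$ first leaves $[0..n]$ at index $r$. If $h(r)=n+1$, there is an $(n+1)$-rise by~\eqref{eq_rise}. If $h(r)=-1$, let $k-1\in[0..n]$ be the maximum of $h$ before $r$. By~\eqref{eq_rise} there is a $k$-fall before $r$. No $i<r$ is a $k$-rise, since its witness would have height at least $k$ and so lie beyond $r$, whereas $h(r)<h(i)$. Thus $w$ satisfies $\neg A_k\U B_k$ and $\F B_k$. In all cases $w\not\models\Phi_n$.

Now let $w$ be finite with $h$ in $[0..n]$. If $\hgt(w)=0$, then by~\eqref{eq_rise} there is a $k$-fall at or after the witness of every $k$-rise. If $\hgt(w)>0$, let $i$ be the last index with $h(i)=0$ and let $k\leq n$ be the maximum of $h$ after $i$. Then $i$ is a $k$-rise, and there is no $k$-fall at or after $i$. Hence $\Phi'_n$ defines $D_n$.

The formulae $A_k$ and $B_k$ have length $O(3^k)$, and each step of~\eqref{eq_recursion} adds a constant number of subformulae. Written with $\sU$ as in the proof of Lemma~\ref{lemma_rises}, they have guard depth $k-1$. Expanding the remaining operators of $\Phi_n$ and $\Phi'_n$ by~\eqref{eq_semantics} gives guard depth $n$.
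\end{proof}

\section{Omitted Proofs and Related Definitions}
\subsection{Section~\ref{section_context}}
The proof of the rewriting lemma distinguishes whether a witness lies inside or outside the infix.

\begin{proof}[Proof of Lemma~\ref{lemma_context}]
We use induction on $\chi$. The cases of $p$ and of Boolean connectives are immediate. Let $\chi=\alpha\sU\psi$.

If $y$ is infinite, then all positions after $|x|+i$ lie in $y$ and $\chi\notin C$, so the claim follows from the inductive hypothesis. If $y$ is finite, then $\chi$ holds at $|x|+i$ iff one of the following is true:
\begin{itemize}
\item $\psi$ holds at a later position of $y$, and $\alpha$ holds strictly in between;
\item $\alpha$ holds at all later positions of $y$, and $\chi$ holds at the last position of $y$.
\end{itemize}
By the inductive hypothesis, the first alternative says that $(y,i)\models\alpha\rw{C}\sU\psi\rw{C}$. The second says that $\chi\in C$ and that $\alpha\rw{C}$ holds at all positions of $y$ after $i$. Their disjunction is the meaning of $(y,i)\models\chi\rw{C}$.

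The case $\chi=\alpha\sS\psi$ is the mirror image of the finite case, using the first position of $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_stops}]
If the first stop in $y$ satisfies $\psi$, then the earlier positions of $y$ are not stops and so satisfy $\alpha$. Hence $\alpha\sU\psi$ holds at the last position of $x$. Conversely, if it holds there, then the first position of $y$ that satisfies $\psi$ is preceded in $y$ only by positions satisfying $\alpha\land\neg\psi$. It is therefore the first stop. The claim for $\sS$ is symmetric.
\end{proof}

\subsection{Section~\ref{section_guards}}
We first verify~\eqref{eq_swap}. If $\psi$ holds at no later position, both sides are false. Otherwise, consider the first later position at which it holds. Both sides then state that $\alpha$ does not fail strictly between the current position and that one.

\begin{proof}[Proof of Lemma~\ref{lemma_balance}]
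By induction on $\varphi$ we find a number $k$ and an equivalent strict formula $\varphi'$ with
\[
\gd(\varphi')\leq k,\qquad 2^k\leq\op(\varphi)+1,\qquad 2^k\leq2(\bin(\varphi)+1).
\]
The last two inequalities are inherited whenever $k$ is the number found for an immediate subformula. We write $k_j$ and $\psi'_j$ for the data of an immediate subformula $\psi_j$. We treat future operators only, since past operators are symmetric.
\begin{itemize}
\item Case $\varphi=p$, or $\varphi$ a constant: Take $k=0$ and $\varphi'=\varphi$.
\item Case $\varphi=f(\psi_1,\dots,\psi_r)$ with $r\geq 1$: Take $k=\max_j k_j$ and $\varphi'=f(\psi'_1,\dots,\psi'_r)$.
\item Case $\varphi=\X\psi_1$ or $\varphi=\F\psi_1$: The guards introduced by~\eqref{eq_semantics} are constants, so we may take $k=\max\{1,k_1\}$. If $k\neq k_1$, then $k=1$, and the inequalities hold because $\op(\varphi)\geq1$.
\item Case $\varphi=\psi_1\U\psi_2$ or $\varphi=\psi_1\W\psi_2$: By~\eqref{eq_semantics}, $\varphi$ is equivalent to a Boolean combination of $\psi'_1$, $\psi'_2$, $\top\sU\neg\psi'_1$, and $\psi'_1\sU\psi'_2$. The first three have guard depth at most $\max\{1,k_1,k_2\}$. The last has guard depth at most $\max\{k_1+1,k_2\}$, and by~\eqref{eq_swap} it is also equivalent to a strict formula of guard depth at most $\max\{k_2+1,k_1\}$. If $k_1\neq k_2$, the better of the two choices allows $k=\max\{k_1,k_2\}$. If $k_1=k_2$, we take $k=k_1+1$. Then $2^k=2^{k_1}+2^{k_2}$, and the inequalities follow by adding those for $\psi_1$ and $\psi_2$, because
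\[
\op(\varphi)+1=(\op(\psi_1)+1)+(\op(\psi_2)+1),
\]
and likewise for $\bin$.\qedhere
\end{itemize}
\end{proof}

\subsection{Section~\ref{section_stability}}
We begin by applying the rewriting lemma to the components of a stable frame.

\begin{proof}[Proof of Lemma~\ref{lemma_uniform}]
Let $C$ be the common cut set, and apply Lemma~\ref{lemma_context} to an occurrence of $y$. If $y$ is a block, it lies between two cuts, and the set given by that lemma is $C$. If $y=u$, the set consists of the until formulae in $C$, because no since formula holds at position $0$. If $y=v$, it consists of the since formulae in $C$, because $v$ is either infinite or ends at the last position of the word, where no until formula holds. In each case the set does not depend on the occurrence.
\end{proof}

All our changes to frames are of the following kind.

\begin{definition}[Refinement]
A frame $\Fr'$ \textit{refines} $\Fr=(u,z_0,z_+,z_-,v)$ if its blocks are concatenations of blocks of $\Fr$, its first component is $u$ followed by zero or more blocks of $\Fr$, and its last component is $v$ preceded by zero or more blocks of $\Fr$.
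\end{definition}

Every word of $\Fr'$ then splits further into a word of $\Fr$, and its cuts are among the cuts of that word. Two consequences follow if $\Fr$ is stable for $\Psi$. First, $\Fr'$ is stable for $\Psi$. Second, the truth values of members of $\Psi$ in the components of $\Fr'$ are those in the components of $\Fr$ from which they are assembled.

The next proof is the core of the argument.

\begin{proof}[Proof of Lemma~\ref{lemma_step}]
Let $\Fr=(u,z_0,z_+,z_-,v)$, and assume first that $\theta=\alpha\sU\psi$. Since $\alpha,\psi\in\Psi$, Lemma~\ref{lemma_uniform} shows that the stops of $\theta$ in each component, and the truth values of $\psi$ at these stops, do not depend on the occurrence. We define a refinement $\Fr'$ in which $\theta$ belongs either to all cut sets or to none. This makes $\Fr'$ stable for $\Psi\cup\{\theta\}$.
\begin{itemize}
\item Case 1: $z_0$ contains a stop of $\theta$. Let
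\[
\Fr':=(u,\ z_0,\ z_0z_+,\ z_0z_-,\ z_0v).
\]
Every cut of a word of $\Fr'$ is immediately followed by an occurrence of the block $z_0$ of $\Fr$. By Lemma~\ref{lemma_stops}, $\theta$ belongs to the cut set iff the first stop in $z_0$ satisfies $\psi$. This does not depend on the cut.
\item Case 2: $z_0$ contains no stop of $\theta$. Then $\alpha$ holds throughout $z_0$. As $\alpha$ is covered, it also holds throughout $z_+$ and $z_-$. Hence every stop that lies in a block of $\Fr$ satisfies $\psi$. Let
\[
\Fr':=(u,\ z_0,\ z_+,\ z_-,\ z_+z_-v).
\]
If $z_+$ or $z_-$ contains a stop, then every cut is followed by a stop, and the first one lies in a block of $\Fr$. It satisfies $\psi$, so $\theta$ belongs to all cut sets. Otherwise no block of $\Fr$ contains a stop. By Lemma~\ref{lemma_stops}, $\theta$ then belongs to a cut set iff $v$ contains a stop and the first one satisfies $\psi$. Again this does not depend on the cut.
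\end{itemize}
If $\theta=\alpha\sS\psi$, we argue in the same way with the last stop before a cut. The refinement is $(uz_0,\ z_0,\ z_+z_0,\ z_-z_0,\ v)$ in Case~1 and $(uz_+z_-,\ z_0,\ z_+,\ z_-,\ v)$ in Case~2.

All four frames have level $h$. Indeed, $z_0$ is unchanged, and the second block still has height $1$. The words $z_0z_+z_0z_-$ and $z_+z_0z_-z_0$ arise from $z_+z_-\in D_{h+1}$ by inserting $z_0\in D_h$ at heights $0$ and $1$, so they belong to $D_{h+1}$. The words appended to $u$ or prepended to $v$ belong to $D_{h+1}$ as well.

Finally, let $\chi\in\Psi$ be covered by $\Fr$. If $\chi$ fails somewhere in $z_0$, then it is covered by $\Fr'$, which has the same block $z_0$. Otherwise it holds throughout all blocks of $\Fr$, and hence throughout all blocks of $\Fr'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_raise}]
Given $(u,z_0,z_+,z_-,v)$, take the refinement $(u,\ z_+z_-,\ z_+,\ z_-,\ v)$. It has level $h+1$, because $z_+z_-\in D_{h+1}\subseteq D_{h+2}$. A formula of $\Psi$ that holds throughout the new block $z_+z_-$ holds throughout $z_+$ and $z_-$, so every member of $\Psi$ is covered.
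\end{proof}

We now alternate between the two lemmata, once for each level of guard depth.

\begin{proof}[Proof of Theorem~\ref{theorem_collapse}]
Let $\Psi_h$ be the set of subformulae of $\varphi$ of guard depth at most $h$. This set is closed. We show by induction on $h\in[1..k]$ that some frame of level $h$ is stable for $\Psi_h$.

First, there is a frame of level $h$ that is stable for $\Psi_{h-1}$ and covers all its members. For $h>1$ this follows from the inductive hypothesis and Lemma~\ref{lemma_raise}. For $h=1$ we take $(ab,\ ab,\ a,\ b,\ ab\,s)$. Here $\Psi_0$ contains no temporal operators, so all cut sets are empty, and a member of $\Psi_0$ that holds throughout $ab$ holds at both letters.

Next, we add the members of $\Psi_h\setminus\Psi_{h-1}$ one at a time, with subformulae first, so that the current set is always closed. Adding a formula whose root is a Boolean connective changes no cut set. If the formula is temporal, then its guard has guard depth at most $h-1$. The guard thus lies in $\Psi_{h-1}$ and is covered, so Lemma~\ref{lemma_step} applies. The resulting frame has level $h$ and still covers all of $\Psi_{h-1}$. This completes the induction.

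We end with a frame $(u,z_0,z_+,z_-,v's)$ of level $k$ that is stable for $\Psi_k$, where $u,v'\in D_{k+1}$ and $\varphi\in\Psi_k$. Let $z:=z_+$. Each $uz^mv's$ is a word of this frame, and its position $0$ lies in $u$. The claim follows from Lemma~\ref{lemma_uniform}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary_criterion}]
Let $\varphi$ be strict, and suppose that $\gd(\varphi)\leq n-1$. Apply Theorem~\ref{theorem_collapse} with $k=n-1$. The word $uv'$ is non-empty and belongs to $D_n$, so $uv's$ satisfies $\varphi$. Hence so does $uz^Mv's$. But $uz^M$ has height $M$, which contradicts the assumption.

If $\varphi$ is a formula of $\pLTL$, we apply the above to the strict formula of Lemma~\ref{lemma_balance}. This gives $2^n\leq\op(\varphi)+1$ and $2^n\leq2(\bin(\varphi)+1)$. The syntax tree has at least one leaf, so $|\varphi|\geq\op(\varphi)+1$.
\end{proof}

\subsection{Section~\ref{section_automata}}
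Each remaining proof exhibits an automaton or a pair of formulae and then invokes Corollary~\ref{corollary_criterion}.

\begin{proof}[Proof of Theorem~\ref{theorem_deterministic}]
The automaton described before the theorem recognizes $D_n$ when $0$ is its only final state. It recognizes $D_n^\infty$ when all states but the sink are accepting. If $y^k$ leads from a state $q\in[0..n]$ back to $q$, then the run avoids the sink and $k\cdot\hgt(y)=0$, so $y$ leads from $q$ to $q$. Every word leads from the sink to itself. Thus the automaton is counter-free.

The bounds follow from Corollary~\ref{corollary_criterion} with $M=n+1$, taking $s=\epsilon$ for $D_n$ and $s=(ab)^\omega$ for $D_n^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_nondeterministic}]
Let $K:=m(m+1)$. By construction, $\mathcal{N}_m$ accepts $w$ iff $w$ has a prefix $x$ with
\begin{equation}\label{eq_crt}
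\hgt(x)\equiv-1\pmod m\qquad\text{and}\qquad\hgt(x)\equiv\hgt(w)-1\pmod{m+1}.
\end{equation}
Such a prefix is necessarily proper, and it marks the point at which the run changes parts. We draw three conclusions.
\begin{itemize}
\item[1)] Acceptance depends only on $\hgt(w)$ and on the set of heights of prefixes of $w$.
\item[2)] This set is an interval of integers. If it has at least $K$ elements, then $w$ is accepted, by the Chinese remainder theorem.
\item[3)] No $w\in D_{K-2}$ is accepted. Indeed, when $\hgt(w)=0$, condition~\eqref{eq_crt} states that $\hgt(x)\equiv-1\pmod K$.
\end{itemize}
Consider the words $xy^Kz$ and $xy^{K+1}z$, for arbitrary finite $x,y,z$. If $\hgt(y)\neq0$, both are accepted by 2). If $\hgt(y)=0$, both or neither are accepted by 1). So the language is aperiodic, and hence definable in $\LTL$.

Let $\varphi$ define it. By 2) and 3), the formula $\neg\varphi$ meets the assumptions of Corollary~\ref{corollary_criterion} with $n=K-2$, $M=K$, and $s=\epsilon$. Therefore $|\varphi|\geq\op(\varphi)+1=\op(\neg\varphi)+1\geq2^{K-2}$.
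\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_alternating}]
Let $n:=2^m-1$. By Theorem~\ref{theorem_deterministic} and Proposition~\ref{proposition_upper}, it suffices to give an AFA of the stated size for $D_n$. For a finite word $y$, let $c(y):=(-\hgt(y))\bmod2^m$.

For $j\in[0..m-1]$ and $\beta\in\{0,1\}$ we introduce a state $q_j^\beta$ that accepts $y$ iff bit $j$ of $c(y)$ is $\beta$. It is final iff $\beta=0$. Bit $j$ of $c(ay)$ differs from bit $j$ of $c(y)$ iff all lower bits of $c(y)$ are $0$. For $c(by)$ the same holds with $1$ in place of $0$. Since both values of every bit have a state, these rules are positive Boolean formulae of size $O(m)$.

A further final state $r$ has the transitions
\[
\delta(r,a):=r\land\bigvee_j q_j^1,\qquad\delta(r,b):=r\land\bigvee_j q_j^0,
\]
which forbid the counter to wrap around. By induction on $|w|$, the state $r$ accepts $w$ iff $-\hgt(y)\in[0..n]$ for every suffix $y$ of $w$.

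The initial state $\iota$ is final and has $\delta(\iota,\sigma):=\delta(r,\sigma)\land\bigwedge_j\delta(q_j^0,\sigma)$. It accepts $w$ iff $r$ does and $c(w)=0$, that is, iff $r$ does and $\hgt(w)=0$. When $\hgt(w)=0$, the numbers $-\hgt(y)$ are exactly the heights of the prefixes of $w$. Hence the language is $D_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary_interpolants}]
Let $n:=2^m-1$. For a tuple $\vec r=r_0,\dots,r_{m-1}$ of fresh propositions and $j\in[0..m]$, define
\begin{align*}
\mathit{carry}_j(\vec r)&:=\Bigl(a\land\bigwedge_{l<j}r_l\Bigr)\lor\Bigl(b\land\bigwedge_{l<j}\neg r_l\Bigr),\\
\mathit{count}(\vec r)&:=\bigwedge_{j<m}\Bigl(\neg r_j\land\G\bigl(\mathit{carry}_j(\vec r)\Leftrightarrow\neg(r_j\Leftrightarrow\X r_j)\bigr)\Bigr),\\
\mathit{safe}(\vec r)&:=\G\,\neg\mathit{carry}_m(\vec r).
\end{align*}
Every infinite word $w$ over $\{a,b\}$ has exactly one extension to $\vec r$ that satisfies $\mathit{count}(\vec r)$. In it, $\vec r$ holds at position $i$ the height of the prefix of length $i$, modulo $2^m$. This extension satisfies $\mathit{safe}(\vec r)$ iff the counter never wraps around, that is, iff $w\in D_n^\infty$.

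Take disjoint tuples $\vec r$ and $\vec t$, and let
\[
\varphi_m:=\mathit{count}(\vec r)\land\mathit{safe}(\vec r),\qquad\psi_m:=\mathit{count}(\vec t\,)\Rightarrow\mathit{safe}(\vec t\,).
\]
Both have length $O(m^2)$, and their only common proposition is $p$. A formula $\chi$ over $p$ is implied by $\varphi_m$ iff it holds on all words of $D_n^\infty$. It implies $\psi_m$ iff it holds on no other infinite word. So the interpolants are exactly the formulae that define $D_n^\infty$. One exists in $\LTL$ by Proposition~\ref{proposition_upper}, and all have length at least $2^n$ by Theorem~\ref{theorem_deterministic}.
\end{proof}

\end{document}
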